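\documentclass[11pt]{article}
\usepackage[margin=2.0cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dst}{\delta_{*}}
\newcommand{\Cgap}{C^{\mathrm{gap}}_{k,d}}

\title{A Short Proof of the Second-Order Tail Bracket\\ for the Kostlan--Shub--Smale Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be the Kostlan--Shub--Smale field of degree $k\ge3$ on $\Sph^{d-1}$. Aza\"is, Dalmao and De~Castro showed that the Kac--Rice bound on $\PP\{\sup X>u\}$ has a relative error at most of order $u^{d-2}e^{-\rho^2u^2/2}$, where $\rho^2=k/(2(k-1))$, with explicit constants. We give a short proof of their theorem. The error is controlled by the maximum of a single field of unit variance. That maximum is bounded by counting the zeros of a polynomial on one circle and by applying Bernstein's inequality in the remaining directions. The argument treats both parities of $k$ together, gives a smaller constant, and applies to every $u\ge\sqrt{2(d-1)}/\rho$.
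\end{abstract}

\section{Introduction}

Fix integers $k\ge3$ and $d\ge3$. The Kostlan--Shub--Smale (KSS) field is the random form
\[
X(s)=\sum_{|\alpha|=k}\binom k\alpha^{1/2}\xi_\alpha\,s^\alpha,\qquad s\in\Sph^{d-1},
\]
with independent standard Gaussian coefficients $\xi_\alpha$. Its covariance is $\langle s,s'\rangle^k$, so its law is invariant under rotations. Counting the critical points above a level $u$ gives an upper bound on $\PP\{\sup X>u\}$. The main theorem of Aza\"is, Dalmao and De~Castro \cite[Theorem~1.1]{ADD} supplies a matching lower bound for each $(k,d)$.

Their proof applies the Kac--Rice formula twice. The second application, to the local maxima of an auxiliary field that is singular at two poles, takes most of the work. We show that it can be dispensed with, because the auxiliary field becomes a polynomial when restricted to a parallel of the sphere. No result of \cite{ADD} is used in the proofs.

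\subsection{The expansion at a point and the Kac--Rice integral}

We write
\[
N:=d-1,\qquad n:=d-2,\qquad \rho:=\sqrt{\frac{k}{2(k-1)}},\qquad
m:=\begin{cases}1&\text{for $k$ odd},\\ 2&\text{for $k$ even}.\end{cases}
\]
The standard Gaussian density is $\varphi$, and $\|G\|$ is the operator norm of a matrix $G$.

Let $t$ be the last vector of the standard basis of $\R^d$, and let $\Sph^n$ be the unit sphere of $t^\perp$. Grouping the monomials of $X$ by their degree in the last coordinate gives
\begin{equation}\label{eq:expansion}
X(\cos\theta\,t+\sin\theta\,v)=\sum_{j=0}^k\binom kj^{1/2}\cos^{k-j}\theta\,\sin^j\theta\;Z_j(v),\qquad\theta\in\R,\ v\in\Sph^n,
\end{equation}
where $Z_0,\dots,Z_k$ are independent KSS forms on $t^\perp$ and $Z_j$ has degree $j$. In particular $Z_2(v)=v^\top Gv$, where $G$ is an $N\times N$ GOE matrix: it is symmetric, and its entries on and above the diagonal are independent centered Gaussian variables, of variance $1$ on the diagonal and $1/2$ above it. Differentiating \eqref{eq:expansion} at $\theta=0$, we find the covariant derivatives
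\begin{equation}\label{eq:jet}
X(t)=Z_0,\qquad\langle\nabla X(t),v\rangle=\sqrt k\,Z_1(v),\qquad\nabla^2X(t)=\sqrt{2k(k-1)}\,(G-\rho Z_0I).
\end{equation}
Hence the regression of $X$ on $(X(t),\nabla X(t))$ consists of the terms $j=0,1$ of \eqref{eq:expansion}, and the residual $R$ is the sum of the terms $j\ge2$. The \emph{helix process} is
\[
\zeta(s):=\frac{R(s)}{1-r^k},\qquad r=\langle s,t\rangle,\quad s\in M:=\Sph^{d-1}\setminus\{\pm t\}.
\]
As in \cite{ADD}, put
\[
A(\nu):=\E|\det(\nu I-G)|,\qquad
\Xi(x):=\E\Big[|\det(\rho xI-G)|\,\1\Big\{\sup_M\zeta>x\Big\}\Big],\qquad
\varepsilon(u):=\sup_{x\ge u}\frac{\Xi(x)}{A(\rho x)}\in[0,1],
\]
and let $\dst(u):=\frac1m\,\E\,\#\{s:\nabla X(s)=0,\ X(s)\ge u\}$.

\subsection{The main result}

\begin{theorem}[Second-order bracket]\label{thm:main}
Let $k,d\ge3$ and $u>0$, and put $a:=\rho u$.
\begin{enumerate}
\item[\textup{(i)}] One has $(1-\varepsilon(u))\,\dst(u)\le\PP\{\sup X>u\}\le\dst(u)$.
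\item[\textup{(ii)}] If $a\ge\sqrt{2N}$, then
\begin{equation}\label{eq:new}
\varepsilon(u)\le B_{k,d}\Big(1-\frac N{a^2}\Big)^{-N}a^{n}e^{-a^2/2},\qquad
B_{k,d}:=4(k-1)\Big(\frac{\pi^2e\,k^2}{n}\Big)^{n/2}.
\end{equation}
\item[\textup{(iii)}] In particular, if $a\ge N$, then
\begin{equation}\label{eq:old}
\varepsilon(u)\le\Cgap\,\frac{(1+a)^N}{a}\,e^{-a^2/2},\qquad
\Cgap:=4\Big(2+\tfrac56\sqrt N\Big)^N\,\frac{c_k\sqrt\pi\,k^3\,4^k\,(k-1)^{n/2}}{\Gamma(N/2)},
\end{equation}
where $c_k=43$ for $k$ odd and $c_k=9/2$ for $k$ even. If $a\ge\frac32\sqrt{2N}$, then \eqref{eq:old} holds with $(9/5)^{N/2}$ in place of the leading factor $4$ of $\Cgap$.
\end{enumerate}
\end{theorem}

\begin{remark}
Parts (i) and (iii) contain Theorem~1.1 of \cite{ADD} and the remark that follows it, where the factor is $\frac{15}4(9/5)^{N/2}$. Part (ii) is stronger. At fixed $d$, the constant $B_{k,d}$ is polynomial in $k$. At fixed $k$, it tends to $0$ as $d\to\infty$. The constant $\Cgap$ grows exponentially in both regimes.
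\end{remark}

\paragraph{Strategy.}
Part (i) is the Kac--Rice formula for the global maximizers (Proposition~\ref{prop:gap}). For (ii), we divide $R$ by its standard deviation. This gives a smooth field $Y(\theta,v)$ of unit variance, whose maximal modulus $S$ dominates both $\|G\|$ and $\rho\sup\zeta$ (Lemma~\ref{lem:dom}). The determinant and the event in $\Xi$ are then controlled by the same variable, and only the tail of $S$ remains to be estimated. For fixed $v$, the process $Y(\cdot,v)$ has at most $k-2$ zeros in $[0,\pi)$, and Rice's formula converts this into a tail bound (Lemma~\ref{lem:circle}). For fixed $\theta$, the function $Y(\theta,\cdot)$ is a polynomial of degree at most $k$, so it stays close to its maximum on a cap, and Fubini's theorem gives the tail of $S$ (Proposition~\ref{prop:tail}). Part (iii) is a comparison of constants.

This replaces the H\"older decoupling of \cite{ADD}, the analysis at the poles, the conditional Hessian of $\zeta$, the estimates on the derivatives of the weights, the concentration of $\|G\|$, and the separate treatment of even $k$.

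\subsection{Related work}

The theorem is due to Aza\"is, Dalmao and De~Castro \cite{ADD}, who studied the helix process in \cite{ADD24}. The expansion \eqref{eq:expansion} is a form of their layer decomposition. Proposition~\ref{prop:gap} and the variance inequality \eqref{eq:variance} also appear in \cite{ADD}, and we include short proofs of both. Testing whether a critical point is the global maximum through a normalized regression residual goes back to Aza\"is and Wschebor \cite{AW05} and to Taylor, Takemura and Adler \cite{TTA}. The law of the Hessian in \eqref{eq:jet} is that of Auffinger, Ben~Arous and \v Cern\'y \cite[Lemma~3.2]{ABC}. Kuriki and Takemura \cite{KT} had obtained two-sided bounds for this field by the tube method. In their language, \eqref{eq:variance} is a bound on the critical radius, and the remainder is a chi-square tail in the dimension of the whole space of forms.

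The two tools of Section~\ref{sec:tail} are classical. Lemma~\ref{lem:circle} is a version of Hotelling's bound for a curve \cite{Hot}, with the length of the curve expressed as an expected number of zeros, as in Edelman and Kostlan \cite{EK}. Combining Bernstein's inequality with an average over the parameter is the method of Salem and Zygmund \cite{SZ}. Kozhasov and Tonelli-Cueto \cite{KTC} use a Lipschitz version of it for KSS polynomials, which halves the level. Here we use the second derivative, in order to keep the exact exponent. Our contribution is the reduction to $S$ and the application of these tools to it.

\section{The gap as a weighted Rice integral, and the normalized residual}

We use the Kac--Rice formula in the following form. If $w(s,f)$ is a bounded Borel function of a point $s\in\Sph^{d-1}$ and a form $f$ of degree $k$, then
\begin{equation}\label{eq:KR}
\E\sum_{s:\,\nabla X(s)=0}w(s,X)=\int_{\Sph^{d-1}}\E\big[w(s,X)\,|\det\nabla^2X(s)|\;\big|\;\nabla X(s)=0\big]\,p_{\nabla X(s)}(0)\dd s.
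\end{equation}
Here the conditioning is by Gaussian regression, and $p_{\nabla X(s)}(0)=(2\pi k)^{-N/2}$. For continuous $w$, this is \cite[Theorem~6.4 and Proposition~6.5]{AW}, applied in charts to the smooth nondegenerate Gaussian field $\nabla X$. Each side is the integral of $w$ against a finite measure, so the identity extends to Borel $w$.

\begin{proposition}[The gap]\label{prop:gap}
Let $C:=\frac1m\mathrm{Vol}(\Sph^{d-1})\big(\frac{k-1}\pi\big)^{N/2}$. For $u>0$,
\[
\dst(u)=C\int_u^\infty A(\rho x)\varphi(x)\dd x,\qquad
\PP\{\sup X>u\}=C\int_u^\infty\big(A(\rho x)-\Xi(x)\big)\varphi(x)\dd x.
\]
\end{proposition}

\begin{proof}
Take $w(s,f)=\1\{f(s)\ge u\}$ in \eqref{eq:KR}. By rotational invariance the integrand can be evaluated at $s=t$, and \eqref{eq:jet} gives the first identity.

Next write $X(s)=\langle\xi,\psi(s)\rangle$, where $\langle\psi(s),\psi(s')\rangle=\langle s,s'\rangle^k$. The function $\xi\mapsto\max_s\langle\xi,\psi(s)\rangle$ is convex, hence differentiable almost everywhere. Where it is differentiable, its gradient equals $\psi(s)$ for every maximizer $s$. Since $\psi(s)=\psi(s')$ if and only if $\langle s,s'\rangle^k=1$, the field $X$ almost surely has exactly $m$ maximizers. So for $w(s,f)=\1\{f(s)=\max f>u\}$ the left side of \eqref{eq:KR} is $m\,\PP\{\sup X>u\}$.

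On the right side, condition on $Z_1=0$ and $Z_0=x>u$, which leaves the law of $(G,\zeta)$ unchanged. Then $X(\pm t)\le x$, and $X(s)-x=(1-r^k)(\zeta(s)-x)$ on $M$. Thus $t$ is a maximizer exactly when $\sup_M\zeta\le x$, and the second identity follows from \eqref{eq:jet}.
\end{proof}

We now normalize the residual. It factors as $R=\sin^2\theta\;Q(\theta,v)$, where
\[
Q(\theta,v):=\sum_{j=2}^k\binom kj^{1/2}\cos^{k-j}\theta\,\sin^{j-2}\theta\;Z_j(v).
\]
The standard deviation $q(\theta)$ of $Q(\theta,v)$ does not depend on $v$. It is positive for every $\theta\in\R$, because the coefficients of $Z_2$ and $Z_k$ have no common zero. Define
\[
Y(\theta,v):=\frac{Q(\theta,v)}{q(\theta)},\qquad S_v:=\max_{\theta\in\R}|Y(\theta,v)|,\qquad S:=\max_{v\in\Sph^n}S_v.
\]
The field $Y$ is smooth on $\R\times\Sph^n$, centered Gaussian, and of unit variance. From the formula for $Q$, the function $|Y|$ is $\pi$-periodic in $\theta$, and $Y(\theta,-v)=Y(-\theta,v)$. In particular $S_{-v}=S_v$.

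\begin{lemma}[Domination]\label{lem:dom}
One has $\|G\|\le S$ and $\rho\sup_M\zeta\le S$.
\end{lemma}

\begin{proof}
The first claim holds because $Y(0,v)=v^\top Gv$. For the second, note that $R=\sigma(r)Y$ with $r=\cos\theta$, where $\sigma(r)^2=1-r^{2k}-kr^{2k-2}(1-r^2)$ is the variance of $R$, by \eqref{eq:expansion}. It suffices to show that
\begin{equation}\label{eq:variance}
\rho\,\sigma(r)\le1-r^k,\qquad-1\le r\le1.
\end{equation}
As $\sigma$ is even and $1-r^k\ge1-|r|^k$, we may assume $r\ge0$. The function $h(r):=2(k-1)(1-r^k)^2-k\sigma(r)^2$ vanishes at $r=1$, and
\[
h'(r)=-2k(k-1)\,r^{k-1}\big[(k-2)r^k+2-kr^{k-2}\big]\le0
\]
by the inequality between arithmetic and geometric means. Hence $h\ge0$ on $[0,1]$, which is \eqref{eq:variance}.
\end{proof}

\section{One meridian, two caps, and the proof of Theorem~\ref{thm:main}}\label{sec:tail}

\subsection{The Rice bound on one meridian}

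\begin{lemma}\label{lem:circle}
For $v\in\Sph^n$ and $b>0$, one has $\PP\{S_v>b\}\le(k-1)e^{-b^2/2}$.
\end{lemma}

\begin{proof}
Write $Y(\theta)=Y(\theta,v)$, and let $L(y)$ be the expected number of solutions of $Y(\theta)=y$ in $(0,\pi)$. Rice's formula for a Gaussian process with $C^1$ paths and nondegenerate marginals \cite[Theorem~3.2]{AW} reads
\[
L(y)=\int_0^\pi\E\big[|Y'(\theta)|\;\big|\;Y(\theta)=y\big]\,\varphi(y)\dd\theta .
\]
The variance of $Y$ is constant, so $Y'(\theta)$ is independent of $Y(\theta)$, and therefore $L(y)=e^{-y^2/2}L(0)$. Now $Q(\cdot,v)$ is an almost surely nonzero form of degree $k-2$ in $(\cos\theta,\sin\theta)$. It has at most $k-2$ zeros in $(0,\pi)$, whence $L(0)\le k-2$.

If $S_v>b>|Y(0)|=|Y(\pi)|$, then $|Y|$ takes the value $b$ at least twice in $(0,\pi)$. Consequently
\[
\PP\{S_v>b\}\le\PP\{|Y(0)|\ge b\}+\tfrac12\big(L(b)+L(-b)\big)\le e^{-b^2/2}+(k-2)e^{-b^2/2}.\qedhere
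\]
\end{proof}

\subsection{From one meridian to the whole field}

Bernstein's inequality \cite[Chapter~4]{DL} states that $\max|p'|\le k\max|p|$ for every trigonometric polynomial $p$ of degree at most $k$.

\begin{proposition}[Tail of $S$]\label{prop:tail}
For $z>\sqrt n$,
\[
\PP\{S>z\}\le K\,z^ne^{-z^2/2},\qquad K:=(k-1)\Big(\frac{\pi^2e\,k^2}{4n}\Big)^{n/2}.
\]
\end{proposition}

\begin{proof}
Let $|Y|$ attain its maximum at $(\theta_0,v_0)$. Along a great circle of $\Sph^n$, parametrized by the angle $\omega$ from $v_0$, the function $Y(\theta_0,\cdot)$ is a trigonometric polynomial $p(\omega)$ of degree at most $k$, with $|p(0)|=\max|p|=S$. Thus $p'(0)=0$, and $|p''|\le k^2S$ by Bernstein's inequality. Taylor's formula gives
\[
|p(\omega)|\ge S\big(1-\tfrac12k^2\omega^2\big)\ge S\sqrt{1-k^2\omega^2},\qquad|\omega|\le1/k.
\]
Put $\omega_0:=\sqrt n/(kz)<1/k$ and $b:=\sqrt{z^2-n}$. On the event $\{S>z\}$, we get $S_v>b$ for every $v$ within angle $\omega_0$ of $v_0$, and by symmetry for every $v$ within angle $\omega_0$ of $-v_0$. Under the uniform probability $\mu$ on $\Sph^n$, these two caps have total measure
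\[
\frac{\int_0^{\omega_0}\sin^{n-1}\omega\dd\omega}{\int_0^{\pi/2}\sin^{n-1}\omega\dd\omega}\ge\Big(\frac{2\omega_0}\pi\Big)^n,
\]
since $\sin(\lambda\omega)\ge\lambda\sin\omega$ for $\lambda=2\omega_0/\pi\le1$ and $0\le\omega\le\pi/2$. By Fubini's theorem and Lemma~\ref{lem:circle},
\[
\Big(\frac{2\sqrt n}{\pi kz}\Big)^n\,\PP\{S>z\}\le\E\,\mu\{v:S_v>b\}=\int_{\Sph^n}\PP\{S_v>b\}\,\mu(\mathrm dv)\le(k-1)\,e^{n/2}e^{-z^2/2}.\qedhere
\]
\end{proof}

\subsection{Two determinant bounds and the proof of Theorem~\ref{thm:main}}

\begin{lemma}\label{lem:det}
If $a=\rho x\ge\sqrt{2N}$, then
\[
\Xi(x)\le B_{k,d}\,a^{N+n}e^{-a^2/2}\qquad\text{and}\qquad A(a)\ge(a-N/a)^N.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:dom} and the inequality $|\det(aI-G)|\le(a+\|G\|)^N$,
\[
\Xi(x)\le\E\big[(a+S)^N\1\{S>a\}\big]=(2a)^N\,\PP\{S>a\}+N\int_a^\infty(a+z)^n\,\PP\{S>z\}\dd z.
\]
Let $g(z):=(a+z)^nz^ne^{-z^2/2}$. For $z\ge a$ we have $(\log g)'(z)\le\frac{3n}{2a}-a\le-\frac a4$, so $\int_a^\infty g\le4g(a)/a$. Proposition~\ref{prop:tail} now gives
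\[
\Xi(x)\le K\,g(a)\Big(2a+\frac{4N}a\Big)\le4aK\,g(a)=B_{k,d}\,a^{N+n}e^{-a^2/2}.
\]

For the second bound, let $p_j$ be the expected determinant of the leading $j\times j$ block of $aI-G$. Expansion along the last row and column gives the Hermite recurrence $p_{j+1}=ap_j-\frac j2p_{j-1}$, with $p_0=1$ and $p_1=a$. Put $\lambda:=a-N/a\ge a/2$, so that $p_1\ge\lambda p_0$. If $p_j\ge\lambda p_{j-1}>0$ and $j<N$, then $p_{j+1}\ge(a-\frac j{2\lambda})p_j\ge\lambda p_j$. By induction, $A(a)\ge p_N\ge\lambda^N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (i) follows from Proposition~\ref{prop:gap}, since $0\le\Xi(x)\le\varepsilon(u)A(\rho x)$ for $x\ge u$.

By Lemma~\ref{lem:det}, the ratio $\Xi(x)/A(\rho x)$ is at most the right side of \eqref{eq:new} evaluated at $a=\rho x$. That expression decreases in $a$ on $[\sqrt{2N},\infty)$, which proves (ii).

Since $N\ge2$, both ranges in (iii) lie in the range of (ii). The factor $(1-N/a^2)^{-N}$ is at most $(1-1/N)^{-N}\le4$ when $a\ge N$, and at most $(9/7)^N\le(9/5)^{N/2}$ when $a\ge\frac32\sqrt{2N}$. Finally, $a^n\le(1+a)^N/a$, and $4B_{k,d}\le\Cgap$ by Lemma~\ref{lem:const}.
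\end{proof}

\paragraph{Numerical illustration.}
At $\rho u=\frac52\sqrt{2d-1}$ and $(k,d)=(3,5)$, $(3,6)$, $(4,6)$, the bound \eqref{eq:new} is, rounded up, $2.0\cdot10^{-6}$, $2.4\cdot10^{-7}$ and $1.2\cdot10^{-6}$. The values of \eqref{eq:old} listed in \cite[Table~2]{ADD} are $0.12$, $0.014$ and $0.030$. The same table reports values smaller than ours when the Rice integral for $\zeta$ is evaluated numerically instead of being bounded in closed form.

\appendix
\section{Comparison of the constants}

\begin{lemma}\label{lem:const}
For all $k,d\ge3$, one has $4B_{k,d}\le\Cgap$.
\end{lemma}

\begin{proof}
Stirling's bound gives $\Gamma(y)\le\sqrt{2\pi/y}\,(y/e)^ye^{1/(12y)}\le3(y/e)^y$ for $y\ge1$. Hence
\[
\frac{(2+\frac56\sqrt N)^N}{\Gamma(N/2)}\ge\frac13\Big(\frac{25e}{18}\Big)^{N/2}\ge\frac12\Big(\frac{25e}{18}\Big)^{n/2}.
\]
As $2c_k\sqrt\pi\ge9\sqrt\pi>15$, it follows that
\[
\frac{4B_{k,d}}{\Cgap}\le\frac{16(k-1)}{15\,k^3\,4^k}\Big(\frac\beta n\Big)^{n/2},\qquad\beta:=\frac{18\pi^2}{25}\cdot\frac{k^2}{k-1}.
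\]
Maximizing over real $n>0$ gives $(\beta/n)^{n/2}\le e^{\beta/(2e)}$. Moreover $9\pi^2/(25e)<1.31<\log4$ and $k^2/(k-1)\le k+\frac32$, so $e^{\beta/(2e)}\le8\cdot4^k$. The ratio is therefore at most $128(k-1)/(15k^3)\le256/405<1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABC} A.~Auffinger, G.~Ben~Arous and J.~\v Cern\'y. Random matrices and complexity of spin glasses. \emph{Comm. Pure Appl. Math.} 66 (2013), 165--201.

\bibitem{ADD24} J.-M.~Aza\"is, F.~Dalmao and Y.~De~Castro. Second maximum of a Gaussian random field and exact ($t$-)spacing test. arXiv:2406.18397, 2024.

\bibitem{ADD} J.-M.~Aza\"is, F.~Dalmao and Y.~De~Castro. Non-asymptotic first- and second-order tail brackets for the Kostlan--Shub--Smale field and spherical $k$-spin complexity. arXiv:2611.09459, 2026.

\bibitem{AW05} J.-M.~Aza\"is and M.~Wschebor. On the distribution of the maximum of a Gaussian field with $d$ parameters. \emph{Ann. Appl. Probab.} 15 (2005), 254--278.

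\bibitem{AW} J.-M.~Aza\"is and M.~Wschebor. \emph{Level Sets and Extrema of Random Processes and Fields}. Wiley, 2009.

\bibitem{DL} R.~A.~DeVore and G.~G.~Lorentz. \emph{Constructive Approximation}. Springer, 1993.

\bibitem{EK} A.~Edelman and E.~Kostlan. How many zeros of a random polynomial are real? \emph{Bull. Amer. Math. Soc.} 32 (1995), 1--37.

\bibitem{Hot} H.~Hotelling. Tubes and spheres in $n$-spaces, and a class of statistical problems. \emph{Amer. J. Math.} 61 (1939), 440--460.

\bibitem{KTC} K.~Kozhasov and J.~Tonelli-Cueto. Probabilistic bounds on best rank-one approximation ratio. arXiv:2201.02191, 2022.

\bibitem{KT} S.~Kuriki and A.~Takemura. Tail probabilities of the maxima of multilinear forms and their applications. \emph{Ann. Statist.} 29 (2001), 328--371.

\bibitem{SZ} R.~Salem and A.~Zygmund. Some properties of trigonometric series whose terms have random signs. \emph{Acta Math.} 91 (1954), 245--301.

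\bibitem{TTA} J.~Taylor, A.~Takemura and R.~J.~Adler. Validity of the expected Euler characteristic heuristic. \emph{Ann. Probab.} 33 (2005), 1362--1396.

\end{thebibliography}

\end{document}
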